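\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Boundary Regularity for the Monge-Amp\`ere Obstacle Problem via Volume Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Han and Huang on the free boundary of the Monge-Amp\`ere obstacle problem near a point of contact with a flat fixed boundary. For boundary values of quadratic growth, the normal has modulus of continuity $|\log r|^{-n/2}$, so the free boundary is $C^{1,Dini}$ exactly when $n\ge3$. We derive this from two classical volume estimates, without special barriers, Pogorelov estimates or any earlier regularity theory. The same argument gives the sharp rate of contact for every higher order of growth.
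\end{abstract}

\section{Introduction}

This paper concerns nonnegative convex Aleksandrov solutions $v\in C(\bar\Omega)$ of
\begin{equation}\label{eq}
\det D^2v=\chi_{\{v>0\}}\quad\text{in }\Omega,\qquad v=v_0\quad\text{on }\partial\Omega .
\end{equation}
The domain $\Omega\subset\{x_n<0\}\subset\R^n$, $n\ge2$, is bounded and convex, and $\partial\Omega$ contains a neighborhood of $0$ in $\{x_n=0\}$. For some $\alpha\ge1$ and $0<\lambda\le\Lambda$, the boundary value satisfies
\begin{equation}\label{data}
\lambda|x|^q\le v_0(x)\le\Lambda|x|^q\quad\text{on }\partial\Omega,\qquad q=2+\frac2n(\alpha-1).
\end{equation}
The compact convex set $K=\{x\in\bar\Omega:v(x)=0\}$ meets $\partial\Omega$ only at $0$. As in \cite{HH}, we assume throughout that $K$ has nonempty interior. The free boundary is $\Gamma=\partial K$.

For positive boundary values, Savin \cite{S} showed that $\Gamma$ is strictly convex and $C^{1,1}$. He also obtained $C^{1,\gamma}$ regularity when the right-hand side carries a factor bounded between two positive constants. Smoothness and analyticity are due to G\'alvez, Jim\'enez and Mira \cite{GJM} in the plane, and to Huang, Tang and Wang \cite{HTW} in every dimension. Jin, Tu and Xiong \cite{JTX} established local $C^{1,\gamma}$ and $C^{2,\gamma}$ estimates near interior exposed points of $K$, for a wider class of equations; see also the recent paper \cite{JMSTX}. The behavior at the contact point $0$ was determined by Han and Huang \cite{HH}. Our purpose is to give a simpler proof of their two theorems.

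We write $a\lesssim b$ for $a\le Cb$, and $a\sim b$ for $a\lesssim b\lesssim a$. A $C^1$ hypersurface is $C^{1,Dini}$ if the modulus of continuity $\omega$ of its unit normal satisfies $\int_0^1\omega(r)\,dr/r<\infty$.

\begin{thm}[Han--Huang]\label{T1}
Assume \eqref{eq}--\eqref{data} with $\alpha=1$, that is, $v_0\sim|x|^2$. Then $\Gamma\in C^1$ and $\omega(r)\sim(-\log r)^{-n/2}$ for small $r$. In particular,
\begin{itemize}
\item[(i)] $\Gamma\notin C^{1,Dini}$ if $n=2$;
\item[(ii)] $\Gamma\in C^{1,Dini}$ if $n\ge3$.
\end{itemize}
\end{thm}

Faster decay of $v_0$ gives more regularity.

\begin{thm}[Han--Huang]\label{T2}
Assume \eqref{eq}--\eqref{data} with $\alpha>1$. Then
\begin{itemize}
\item[(i)] $\Gamma\in C^{1,\alpha-1}$ and $\Gamma\notin C^{1,1}$ if $1<\alpha<2$;
\item[(ii)] $\Gamma\in C^{1,1}$ if $\alpha=2$;
\item[(iii)] $\Gamma\in C^2$ if $\alpha>2$.
\end{itemize}
\end{thm}

In \cite{HH} the rate of contact is found with three barrier constructions: a family of matched profiles, a barrier for the partial Legendre transform, and a profile defined by an ODE. Theorem \ref{T1} then requires a polynomial bound on the curvature of $\Gamma$. That bound comes from an approximation scheme, a hodograph transformation and two Pogorelov-type estimates, on top of the interior theory.

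We replace all of this by the principle that a convex set on which a solution varies by $m$ has volume about $m^{n/2}$. Each half of this principle gives one half of the rate of contact, for all $\alpha\ge1$ at once. Together they show that the caps of $K$ are balanced about their base points. This yields a $C^{1,\gamma}$ estimate with polynomial loss near $0$, which is enough for Theorem \ref{T1}. The curvature bound is not needed.

\begin{remark}
The proof of Theorem \ref{T1} quotes only John's lemma, the comparison principle and Aleksandrov's maximum principle. Theorem \ref{T2} includes interior $C^2$ regularity, and for it we also quote the interior estimate of \cite{JTX}. No result of \cite{HH} is used.
\end{remark}

\begin{remark}
In the proof of Theorem \ref{T1} the equation enters only through Lemmas \ref{A} and \ref{B}. The theorem therefore holds for $\det D^2v=f\chi_{\{v>0\}}$ with $f$ merely measurable and bounded between two positive constants. In \cite{HH} this extension is stated for smooth $f$.
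\end{remark}

\begin{remark}
Several ideas below come from earlier work. The volume estimates are classical; see \cite{C90,C93,M}. They are applied to convex sets built from pieces of $K$ in \cite{S,JTX}, and in \cite{HH} to exclude a corner at $0$. A differential inequality of the same form as \eqref{ode} is used by Gu \cite{Gu} to obtain logarithmic boundary estimates for degenerate Monge-Amp\`ere equations. The interior $C^{1,\gamma}$ regularity of $\Gamma$ is known from \cite{S,JTX}; we give a direct proof that shows the scale at which it holds. The passage from balanced sections to a H\"older gradient goes back to Caffarelli \cite{C91}, and the one-dimensional form we use is in the spirit of Forzani and Maldonado \cite{FM}. The two-case argument at the end of Section 5 and the choice of scale in Section 6 follow \cite{HH}.
\end{remark}

Section 2 recalls the volume estimates. Section 3 determines the rate of contact, and Section 4 proves that $\Gamma$ is $C^1$, with an estimate. Theorems \ref{T1} and \ref{T2} are proved in Sections 5 and 6.

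\section{Preliminaries}

We put $t=-x_n$ and write points as $x=(x',t)$, so that $\Omega\subset\{t>0\}$. Balls in $\R^{n-1}$ are denoted by $B'_r$. Positive constants $c,C$ may depend on $\Omega$ and $v$ unless we say otherwise.

We use three standard facts about a bounded open convex set $G\subset\R^n$ and convex functions $u,w\in C(\bar G)$; see \cite[Chapter 1]{G}.
\begin{itemize}
\item \emph{John's lemma.} After a volume-preserving affine map, $B_r\subset G\subset B_{nr}$ for some $r>0$. Such maps preserve the equation.
\item \emph{Comparison.} If $\det D^2u\ge\det D^2w$ in $G$ and $u\le w$ on $\partial G$, then $u\le w$ in $G$.
\item \emph{Aleksandrov's maximum principle.} If $u=0$ on $\partial G$, then
\[
|u(z)|^n\le C(n)(\diam G)^{n-1}\dist(z,\partial G)\,|\partial u(G)|\qquad\text{for }z\in G.
\]
\end{itemize}

\begin{lemma}\label{A}
If $E\subset\Omega\setminus K$ is open and convex, and $v\le m$ in $E$, then $|E|\le C(n)m^{n/2}$.
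\end{lemma}

\begin{proof}
We may assume $B_r\subset E\subset B_{nr}$. By comparison, $v\le m+\frac12(|x|^2-r^2)$ in $B_r$. Since $v\ge0$ at the center, $r^2\le2m$.
\end{proof}

\begin{lemma}\label{B}
Let $\ell$ be affine with $\ell\le v$ on $\partial\Omega$. Let $S=\{x\in\Omega:v<\ell\}$, $z\in S$ and $m=(\ell-v)(z)$. Then
\begin{itemize}
\item[(a)] $|S|\ge c(n)m^{n/2}$;
\item[(b)] if $|S|\le Am^{n/2}$, then $z-\mu(S-z)\subset S$ for some $\mu=\mu(n,A)\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $B_r\subset S\subset B_{nr}$. We have $v=\ell$ on $\partial S$ and $\det D^2v\le1$, so Aleksandrov's maximum principle gives
\[
m^n\le C(n)\,|S|^2\,\frac{\dist(z,\partial S)}{r}.
\]
This implies (a). In case (b) it gives $\dist(z,\partial S)\ge c(n)A^{-2}r$, while $\diam S\le2nr$.
\end{proof}

\section{Sharp Asymptotic Behavior of the Free Boundary}

On the projection of $K$ to $\{t=0\}$ define the convex function
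\begin{equation}\label{hdef}
h(x')=\min\{t:(x',t)\in K\},
\end{equation}
and let $U$ be the interior of this projection. Put
\[
\phi(r)=r(-\log r)^{-n/2}\quad\text{if }\alpha=1,\qquad \phi(r)=r^\alpha\quad\text{if }\alpha>1 .
\]

\begin{proposition}\label{asym}
We have $0\in U$, the set $\Gamma$ coincides near $0$ with the graph of $h$, and $h(x')\sim\phi(|x'|)$ for small $|x'|$.
\end{proposition}

We first show that $K$ contains a large body of revolution.

\begin{lemma}\label{inner}
Let $\psi(t)=t(-\log t)^{n/2}$ if $\alpha=1$, and $\psi(t)=t^{1/\alpha}$ if $\alpha>1$. Then $K$ contains $B'_{c\psi(t)}\times\{t\}$ for all small $t>0$.
\end{lemma}

\begin{proof}
A shear $(x',t)\mapsto(x'-ta,t)$ preserves the hypotheses, with new $\lambda,\Lambda$. It also preserves the conclusion, because $t=o(\psi(t))$. So we may assume that the $t$-axis meets the interior of $K$. For small $t$ let
\[
\rho(t)=\max\{r:\ \overline{B'_r}\times\{t\}\subset K\}.
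\]
This function is concave, it is positive for $t>0$, and $\rho(0+)=0$. Hence it increases on some interval $(0,t_0]$. We take $t_0$ so small that $B'_{4\rho(t_0)}\times\{0\}\subset\partial\Omega$.

Let $\rho$ be differentiable at $\tau\in(0,t_0)$, and put $\delta=\rho(\tau)-\tau\rho'(\tau)\in[0,\rho(\tau)]$. After a rotation in $x'$, the point $(\rho(\tau)e_1,\tau)$ lies on $\Gamma$. A hyperplane supporting $K$ at this point also supports the body $\{|x'|\le\rho(t)\}$, so it is the tangent plane of that body. Thus
\[
K\subset\{x_1\le\delta+\rho'(\tau)t\}.
\]
For $\delta<d\le2\rho(\tau)$, let $E$ be the interior of
\[
\operatorname{conv}\Big(B'_{2d}\times\{0\},\ B'_{\rho(\tau)}\times\{\tau\}\Big)\cap\{x_1>\delta+\rho'(\tau)t\}.
\]
Then $E\subset\Omega\setminus K$, and $v\le\Lambda(2d)^q$ in $E$ by convexity.

For $\frac13\le\mu\le\frac23$, the slice of $E$ at $t=\mu\tau$ is a cap of a ball in $\R^{n-1}$. The ball has radius $2(1-\mu)d+\mu\rho(\tau)\ge\rho(\tau)/3$, and the cap has height $(1-\mu)(2d-\delta)\ge d/3$. A cap of height $H$ in a ball of radius $R\ge H$ contains a cone of height $H$ and base radius $\sqrt{HR}$. Therefore Lemma \ref{A} gives
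\[
c\,\tau d\,\big(d\rho(\tau)\big)^{\frac{n-2}2}\le|E|\le Cd^{\,qn/2}.
\]
Since $qn=2n+2\alpha-2$, letting $d\downarrow\delta$ yields
\begin{equation}\label{ode}
(\rho-t\rho')^{\,n+2\alpha-2}\ge c\,t^2\rho^{\,n-2}\qquad\text{a.e. in }(0,t_0).
\end{equation}
If $\alpha>1$, then \eqref{ode} and $\rho'\ge0$ give $\rho^{2\alpha}\ge ct^2$. If $\alpha=1$, the locally Lipschitz function $\kappa=\rho/t$ satisfies $-t\kappa'\ge c\kappa^{1-2/n}$, and integration gives $\kappa^{2/n}\ge c\log(t_0/t)$.
\end{proof}

For the opposite bound we place cones under the graph of $v$, one dyadic scale at a time.

\begin{lemma}\label{outer}
If $(x',t)\in K$ and $|x'|>0$ is small, then $t\gtrsim\phi(|x'|)$.
\end{lemma}

\begin{proof}
For $r>0$ and $\kappa\ge0$, let $H(r,\kappa)$ be the statement
\[
v\ge\lambda r^{q-1}\big(|x'|-\kappa t-2r\big)\quad\text{in }\bar\Omega .
\]
We claim that there is $C_1=C_1(n,\lambda)$ such that $H(2r,\kappa)$ implies $H(r,\kappa')$ whenever
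\begin{equation}\label{step}
\eta:=\kappa'-\kappa>0\quad\text{and}\quad\eta^n>C_1r^{2-2\alpha}(\kappa')^{n-2}.
\end{equation}
Suppose that $H(2r,\kappa)$ holds, $\eta>0$, and $H(r,\kappa')$ fails. With $p=\lambda r^{q-1}$, we have
\[
M:=\max_{\bar\Omega}\big(|x'|-\kappa't-v/p\big)>2r .
\]
After a rotation in $x'$, the maximum is attained at a point $z$ with $z'=|z'|e_1$. Put
\[
y=x_1-\kappa't,\qquad\ell=p(y-M+r).
\]
Then $(\ell-v)(z)=pr$, and on $\partial\Omega$ we have $\ell\le p(|x'|-r)\le\lambda|x'|^q\le v$. So Lemma \ref{B} applies to $S=\{v<\ell\}$.

We enclose $S$ in a box. In $S$ we have $v/p<y-M+r<y-r$. We compare this with three lower bounds for $v/p$:
\[
\frac vp\ge0,\qquad \frac vp\ge|x'|-\kappa't-M,\qquad \frac vp\ge2(y+\eta t-4r).
\]
The last one follows from $H(2r,\kappa)$, $v\ge0$ and $2^{q-1}\ge2$. The three bounds give, in turn,
\[
y>r,\qquad|x'|-x_1<r,\qquad y+2\eta t<7r\qquad\text{in }S.
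\]
Hence $r<y<7r$ and $0<t<3r/\eta$. Since $\kappa'\ge\eta$, it follows that $0<x_1<10r\kappa'/\eta$, and then
\[
x_2^2+\dots+x_{n-1}^2=(|x'|-x_1)(|x'|+x_1)\le21r^2\kappa'/\eta .
\]
By Lemma \ref{B}(a),
\[
c(n)(\lambda r^q)^{n/2}\le|S|\le C(n)\,r\cdot\frac r\eta\cdot\Big(\frac{r^2\kappa'}\eta\Big)^{\frac{n-2}2}.
\]
This says that $\eta^n\le C_1r^{2-2\alpha}(\kappa')^{n-2}$, which proves the claim.

Now let $r_k=2^{-k}\diam\Omega$ for $k\ge0$, and let
\[
\kappa_k=Ak^{n/2}\quad\text{if }\alpha=1,\qquad\kappa_k=Ar_k^{1-\alpha}\quad\text{if }\alpha>1 .
\]
For $k\ge1$, the difference $\kappa_k-\kappa_{k-1}$ is at least $\kappa_k/k$ in the first case, and equals $(1-2^{1-\alpha})\kappa_k$ in the second. In both cases
\[
(\kappa_k-\kappa_{k-1})^n\ge c(n,\alpha)A^2r_k^{2-2\alpha}\kappa_k^{n-2},
\]
so \eqref{step} holds at every step if $A$ is large. The statement $H(r_0,\kappa_0)$ is trivial, because its right-hand side is negative. Hence $H(r_k,\kappa_k)$ holds for all $k$.

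Given $(x',t)\in K$, choose $k$ with $4r_k\le|x'|<8r_k$. Then $H(r_k,\kappa_k)$ gives $t\ge|x'|/(2\kappa_k)\gtrsim\phi(|x'|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{asym}]
By Lemma \ref{inner}, the $t$-axis enters the interior of $K$ at $0$. So $0\in U$, and $\Gamma$ is the graph of $h$ near $0$. For each fixed $C$ we have $\psi(C\phi(r))\ge C^{1/\alpha}r$ when $r$ is small, so the same lemma gives $h\lesssim\phi(|x'|)$. Lemma \ref{outer} gives the lower bound.
\end{proof}

By convexity, any $P\in\partial h(a)$ satisfies $h(a)\le|a||P|\le\sup_{B'_{2|a|}}h$. Thus
\begin{equation}\label{grad}
|P|\sim\phi(|a|)/|a|\qquad\text{for }P\in\partial h(a)\text{ and small }a\ne0 .
\end{equation}

\section{$C^1$ Regularity of the Free Boundary}

\begin{proposition}\label{C1}
The free boundary is $C^1$ and contains no segment. Moreover, $\Gamma\setminus\{0\}$ is locally $C^{1,\gamma}$ for some $\gamma=\gamma(n)\in(0,1)$.
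\end{proposition}

In this section $(x',t)$ may be any rotation of the original coordinates, with $h$ and $U$ defined as in \eqref{hdef}. Near each of its points, $\Gamma$ is the graph of such a function $h$: it suffices to point the $t$-direction into the interior of $K$. For $a\in U$ and $P\in\partial h(a)$, put $X=(a,h(a))$ and
\begin{equation}\label{notation}
\begin{aligned}
b(x)&=h(a)+P\cdot(x'-a)-t,&\qquad\sigma&=-b(0),\\
D_a(\xi)&=h(a+\xi)-h(a)-P\cdot\xi,&d&=\dist(X,\partial\Omega).
\end{aligned}
\end{equation}
Then $b\le0$ on $K$, $\sigma\ge0$, and $b=-D_a(\xi)$ at the point $(a+\xi,h(a+\xi))$.

\begin{lemma}[Caps are balanced]\label{bal}
There are $\theta\in(0,\frac12)$ and $C_0\ge1$, depending only on $n$, and for each $L>0$ there is $c_0>0$, with the following property. If $|P|\le L$, $a\pm\xi\in U$ and $D_a(\xi)<c_0d\sigma^q$, then
\begin{equation}\label{refl}
D_a(-\theta\xi)\le C_0D_a(\xi).
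\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ with $D_a(\xi)<s<c_0d\sigma^q$. It suffices to prove $D_a(-\theta\xi)\le C_0s$. Since $\sigma$ and $d$ are bounded above, we have $s\le\min\{d,\sigma/2\}$ if $c_0$ is small.

\emph{Step 1. A section that is balanced about $X$.} Let
\[
m=\min\{v(x):x\in\bar\Omega,\ b(x)\ge s\}>0,
\]
and let $Z$ be a minimum point. Since $|\nabla b|\ge1$, the function $b$ takes the value $d$ in $\bar\Omega$. As $b(X)=v(X)=0$, convexity gives $m\le(s/d)\max v\le c_0\sigma^q\max v$. On the other hand, $b(x)\ge-s$ implies $b(x)-b(0)\ge\sigma/2$, and hence $|x|\ge c(L)\sigma$. By \eqref{data}, for small $c_0$,
\begin{equation}\label{adm}
v\ge m\quad\text{on }\partial\Omega\cap\{b\ge-s\}.
\end{equation}
Put
\[
\ell=\frac m{2s}(b+s),\qquad S=\{x\in\Omega:v<\ell\}.
\]
Where $b\le-s$, we have $\ell\le0\le v$. Where $b\ge s$, convexity along segments from $X$ gives $v\ge mb/s\ge\ell$. Where $|b|<s$, we have $\ell<m$. Together with \eqref{adm}, this shows
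\[
\ell\le v\ \text{ on }\partial\Omega,\qquad S\subset\{|b|<s\},\qquad v<m\ \text{ in }S .
\]
On the set $\frac12(Z+S)$ we have $b>0$ and $v\le m$, so Lemma \ref{A} gives $|S|\le C(n)m^{n/2}$. Since $(\ell-v)(X)=m/2$, Lemma \ref{B} provides $\theta=\theta(n)\in(0,\frac12)$ such that
\begin{equation}\label{sym}
|S|\ge c(n)m^{n/2},\qquad X-2\theta(S-X)\subset S .
\end{equation}

\emph{Step 2. From the section to the cap.} The point $X_+=(a+\xi,h(a+\xi))$ belongs to $S$, because $v=0<\ell$ there. Let $W=X-\theta(X_+-X)$. For $u\in S-X$, the point $W\pm\theta u$ is the midpoint of $X-2\theta(X_+-X)$ and $X\pm2\theta u$. By \eqref{sym} and convexity,
\begin{equation}\label{W}
W\pm\theta u\in S\qquad\text{for all }u\in S-X .
\end{equation}
Let $Y=(a-\theta\xi,h(a-\theta\xi))$ and $D=D_a(-\theta\xi)=-b(Y)$. We may assume $D>s$. Let $\tilde b$ be a supporting function of $K$ at $Y$, of the form \eqref{notation}. The points $W$ and $Y$ differ only in the $t$-coordinate, so
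\[
\tilde b(W)=\tilde b(W)-\tilde b(Y)=b(W)-b(Y)>0 .
\]
Hence at least one of the two points in \eqref{W} lies in $E=S\cap\{\tilde b>0\}$. This gives
\[
|E|\ge\tfrac12\theta^n|S|\ge c(n)m^{n/2}.
\]
Let $F$ be the interior of the convex hull of $E$ and $Y$. In $F$ we have $\tilde b>0$ and $v\le m$. Moreover, $E\subset\{|b|<s\}$ and $b(Y)=-D$. We take the cone with vertex $Y$ over the largest slice of $E$ by a level set of $b$, and apply Lemma \ref{A} to $F$:
\[
\frac{D-s}{2ns}\,|E|\le|F|\le C(n)m^{n/2}.
\]
Thus $D\le C_0s$.
\end{proof}

The rest is a property of convex functions of one variable.

\begin{lemma}\label{holder}
Suppose that $h$ is $L$-Lipschitz in $B'_r(a_0)\subset U$, and that $2Lr\le c_0d\sigma^q$ for all $a\in B'_r(a_0)$ and $P\in\partial h(a)$. Then $h\in C^1(B'_r(a_0))$, and there is $\gamma=\gamma(n)\in(0,1)$ such that
\begin{equation}\label{hest}
|\nabla h(a+\xi)-\nabla h(a)|\le C(n)L\,(|\xi|/r)^\gamma\qquad\text{for }a\in B'_{r/2}(a_0),\ |\xi|<r/4 .
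\end{equation}
\end{lemma}

\begin{proof}
If $a\pm\xi\in B'_r(a_0)$, then $D_a(\xi)\le2L|\xi|<2Lr$, so \eqref{refl} holds. Fix $a$ and a unit vector $e$, and let $g(\tau)=h(a+\tau e)$. Choose $P\in\partial h(a)$ with $P\cdot e=g'(0+)$. As $\tau\downarrow0$,
\[
\theta\tau\big(g'(0+)-g'(0-)\big)\le D_a(-\theta\tau e)\le C_0D_a(\tau e)=o(\tau).
\]
So $g'(0)$ exists for every $a$ and $e$. Being convex, $h$ is $C^1$.

Now let $a\in B'_{r/2}(a_0)$, $N=1+2/\theta$ and $0<N\tau<r/2$. We apply \eqref{refl} at $a+\tau e$, with $\xi=(2\tau/\theta)e$. In terms of the nondecreasing function $w=g'-g'(0)$, this gives
\[
\tau w(\tau)\le D_{a+\tau e}(-2\tau e)\le C_0D_{a+\tau e}(\xi)\le\frac{2C_0\tau}\theta\big(w(N\tau)-w(\tau)\big).
\]
Hence $w(\tau)\le\frac{2C_0}{2C_0+\theta}\,w(N\tau)$. Since $w\le2L$, iteration gives $w(\tau)\le C(n)L(\tau/r)^\gamma$, and therefore
\[
0\le D_a(\xi)\le C(n)L\,|\xi|\,(|\xi|/r)^\gamma\qquad\text{for }|\xi|<r/2 .
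\]
Finally, $D_a$ is convex, so $|\nabla D_a(\xi)|\le|\xi|^{-1}\sup_{B'_{2|\xi|}}D_a$. This is \eqref{hest}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C1}]
By Proposition \ref{asym}, the only hyperplane supporting $K$ at $0$ is $\{x_n=0\}$, and it meets $K$ only at $0$. So no hyperplane supporting $K$ at a point $X\ne0$ passes through $0$. This means that $\sigma>0$, and also $d>0$. By compactness, $d\sigma^q$ has a positive lower bound near each such $X$. Lemma \ref{holder} shows that $\Gamma$ is $C^{1,\gamma}$ near $X$. In the original coordinates $h$ is also differentiable at $0$, so by convexity $\Gamma\in C^1$.

If $\Gamma$ contained a segment, a maximal one would have an endpoint $X\ne0$. At $X$ we would have $D_a(\xi)=0$ for small $\xi$ in the direction of the segment. By \eqref{refl}, $D_a(-\theta\xi)=0$, so the segment would extend beyond $X$. This is a contradiction.
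\end{proof}

We return to the original coordinates and estimate $\sigma$ near $0$. For $0<\mu<1$, the inequality $b(\mu a,h(\mu a))\le0$ reads $(1-\mu)\sigma\ge\mu h(a)-h(\mu a)$. Hence
\begin{equation}\label{sigma}
\sigma\ge\tfrac12\mu h(a)\qquad\text{whenever }h(\mu a)\le\tfrac12\mu h(a).
\end{equation}

\section{Quadratic Growth Boundary Value}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{C1}, it suffices to show that $\nabla h$ has modulus of continuity comparable to $(-\log r)^{-n/2}$ in a small ball about $0$. We have $\nabla h(0)=0$, and by \eqref{grad},
\begin{equation}\label{grad1}
|\nabla h(a)|\sim(-\log|a|)^{-n/2}.
\end{equation}
This gives the lower bound, and shows that $h$ is $1$-Lipschitz near $0$.

For $\mu=|a|^k$, Proposition \ref{asym} gives $h(\mu a)\le C(k+1)^{-n/2}\mu h(a)$, with $C$ independent of $k$. We fix $k$ large and obtain $\sigma\ge\frac12|a|^kh(a)$ from \eqref{sigma}. Also $d=h(a)\ge|a|^2$ for small $a$. So $d\sigma^2$ is bounded below by a fixed power of $|a|$. Consequently there is $N>1$ such that Lemma \ref{holder} applies in the ball $B'_{|a|^N}(a)$ for all small $a\ne0$. It gives
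\begin{equation}\label{poly}
|\nabla h(a+\xi)-\nabla h(a)|\le C\big(|\xi|/|a|^N\big)^\gamma\qquad\text{for }|\xi|<|a|^N/4 .
\end{equation}
Let $|\xi|\le r$, with $r$ and $a$ small.

\emph{Case I: $|a|\le r^{1/(2N)}$.} By \eqref{grad1}, both $|\nabla h(a)|$ and $|\nabla h(a+\xi)|$ are at most $C(-\log r)^{-n/2}$.

\emph{Case II: $|a|>r^{1/(2N)}$.} Then $|\xi|/|a|^N\le r^{1/2}$, and \eqref{poly} gives $|\nabla h(a+\xi)-\nabla h(a)|\le Cr^{\gamma/2}$.

Thus $\omega(r)\sim(-\log r)^{-n/2}$. The integral $\int_0^{1/2}(-\log r)^{-n/2}\,dr/r$ is finite exactly when $n\ge3$.
\end{proof}

\section{Super-quadratic Growth Boundary Value}

Let $\alpha>1$. Theorem \ref{T2} follows from the next estimate.

\begin{proposition}\label{hess}
The hypersurface $\Gamma\setminus\{0\}$ is $C^2$, and $c|a|^{\alpha-2}I\le D^2h(a)\le C|a|^{\alpha-2}I$ for small $a\ne0$.
\end{proposition}

We use the interior estimate of Jin, Tu and Xiong in the following form. A convex body is called \emph{normalized} if it lies between two balls, centered at its center of mass, whose radii are fixed dimensional constants. Every convex body can be normalized by a linear map.

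\begin{thm}[{\cite[Theorem 1.5]{JTX}}]\label{JTXthm}
There is $M=M(n)\ge1$ with the following property. Let $w\ge0$ be a convex solution of $\det D^2w=\chi_{\{w>0\}}$ in a convex domain $G$. Assume that $\{w=0\}\subset\{y_n\ge0\}$, that $0$ is an exposed point of $\{w=0\}$, and that
\[
\{w=0\}\cap\{y_n\le1\}=\{g(y')\le y_n\le1\},
\]
where $g$ is convex and $\{g\le1\}$ is normalized. Assume also that $\{w\le M\}\cap\{y_n\le M\}\Subset G$. Then $g$ is $C^2$ near $0$, and $M^{-1}I\le D^2g(0)\le MI$.
\end{thm}

The last assumption is not displayed in \cite{JTX}. We add it to make explicit that the estimate is an interior one, and we verify it below for an arbitrary fixed $M$.

\begin{proof}[Proof of Proposition \ref{hess}]
Let $X=(a,h(a))\ne0$, in the notation \eqref{notation}. By Proposition \ref{C1}, $X$ is an exposed point of $K$. For $s>0$ let $V=\{\xi:D_a(\xi)\le s\}$, and suppose that $a+V\Subset U$. Choose a linear map $T$ such that $T^{-1}V$ is normalized, and put
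\[
y'=T^{-1}(x'-a),\qquad y_n=-b(x)/s,\qquad w(y)=v(x)/m,
\]
where $m=(s|\det T|)^{2/n}\sim(s|V|)^{2/n}$. Then $w$ solves the same equation as $v$. It satisfies the hypotheses of Theorem \ref{JTXthm}, with $g(y')=D_a(Ty')/s$, provided that
\begin{equation}\label{cond}
Ms\le\sigma/2\qquad\text{and}\qquad v>Mm\ \text{ on }\partial\Omega\cap\{b\ge-\sigma/2\}.
\end{equation}
In that case $h$ is $C^2$ near $a$, and
\begin{equation}\label{TT}
M^{-1}sI\le T^{\top}D^2h(a)\,T\le MsI .
\end{equation}
For fixed $X$ we have $\sigma>0$, and $V$ shrinks to $\{0\}$ as $s\to0$. So all these conditions hold for small $s$, and $\Gamma\setminus\{0\}\in C^2$.

Now use the original coordinates. Let $R=|a|$ be small and take $s=\varepsilon R^\alpha$ with $0<\varepsilon<1$. In this paragraph the constants do not depend on $\varepsilon$. By \eqref{grad}, $|\nabla h|\le CR^{\alpha-1}$ in $B'_{2R}$, so $V\supset B'_{c\varepsilon R}$. For small $x'\in a+V$ we have
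\[
c|x'|^\alpha\le h(x')\le CR^{\alpha-1}(R+|x'|),
\]
which forces $|x'|\le CR$. Since $V$ is convex, it follows that
\begin{equation}\label{V}
B'_{c\varepsilon R}\subset V\subset B'_{CR},\qquad m\le C(\varepsilon R^{\alpha+n-1})^{2/n}=C\varepsilon^{2/n}R^q .
\end{equation}
By Proposition \ref{asym}, we may take a small constant $\mu$ in \eqref{sigma}, so $\sigma\ge cR^\alpha$. Recall that $b=\nabla h(a)\cdot x'-t-\sigma$. On $\partial\Omega\cap\{b\ge-\sigma/2\}$ we therefore have $\nabla h(a)\cdot x'\ge\sigma/2$. Hence $|x'|\ge cR$ and $v\ge cR^q$ on this set.

Thus \eqref{cond} holds for a small $\varepsilon$ independent of $R$. With this $\varepsilon$ fixed, \eqref{V} shows that all singular values of $T$ are comparable to $R$. Now \eqref{TT} gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{hess}, only a neighborhood of $0$ remains to be considered. There we have
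\[
\nabla h(0)=0,\qquad|\nabla h(a)|\sim|a|^{\alpha-1},\qquad|D^2h(a)|\lesssim|a|^{\alpha-2}.
\]
Let $1<\alpha\le2$. If $|\xi|\ge|a|/2$, the gradient bound gives $|\nabla h(a+\xi)-\nabla h(a)|\lesssim|\xi|^{\alpha-1}$. If $|\xi|<|a|/2$, the Hessian bound gives
\[
|\nabla h(a+\xi)-\nabla h(a)|\lesssim|a|^{\alpha-2}|\xi|\lesssim|\xi|^{\alpha-1}.
\]
So $h\in C^{1,\alpha-1}$. When $\alpha<2$, the bound $|\nabla h(a)|\gtrsim|a|^{\alpha-1}$ excludes $C^{1,1}$. This proves (i) and (ii).

If $\alpha>2$, then $\nabla h(a)=o(|a|)$, so $D^2h(0)=0$. Also $D^2h(a)\to0$ as $a\to0$. Hence $h\in C^2$, which is (iii).
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{C90} L. A. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, Ann. of Math. 131 (1990), 129--134.

\bibitem{C91} L. A. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, Comm. Pure Appl. Math. 44 (1991), 965--969.

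\bibitem{C93} L. A. Caffarelli, A note on the degeneracy of convex solutions to Monge Amp\`ere equation, Comm. Partial Differential Equations 18 (1993), 1213--1217.

\bibitem{FM} L. Forzani and D. Maldonado, Properties of the solutions to the Monge-Amp\`ere equation, Nonlinear Anal. 57 (2004), 815--829.

\bibitem{GJM} J. A. G\'alvez, A. Jim\'enez and P. Mira, A classification of isolated singularities of elliptic Monge-Amp\`ere equations in dimension two, Comm. Pure Appl. Math. 68 (2015), 2085--2107.

\bibitem{Gu} C. Gu, Uniqueness and sharp boundary estimates for degenerate Monge-Amp\`ere equations with singular measures, arXiv:2609.27341.

\bibitem{G} C. E. Guti\'errez, \emph{The Monge-Amp\`ere Equation}, 2nd ed., Birkh\"auser, 2016.

\bibitem{HH} H. Han and G. Huang, Regularity of free boundary for Monge-Amp\`ere obstacle problem up to the boundary, arXiv:2610.08351.

\bibitem{HTW} G. Huang, L. Tang and X.-J. Wang, Regularity of free boundary for the Monge-Amp\`ere obstacle problem, Duke Math. J. 173 (2024), 2259--2313.

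\bibitem{JMSTX} T. Jin, C. Mooney, A. Sen, X. Tu and J. Xiong, Monotonicity, regularity and classification for the Monge-Amp\`ere obstacle problem, arXiv:2611.29855.

\bibitem{JTX} T. Jin, X. Tu and J. Xiong, Regularity and classification of the free boundary for a Monge-Amp\`ere obstacle problem, Adv. Math.; arXiv:2504.21253. Theorem numbers refer to the arXiv version.

\bibitem{M} C. Mooney, Partial regularity for singular solutions to the Monge-Amp\`ere equation, Comm. Pure Appl. Math. 68 (2015), 1066--1084.

\bibitem{S} O. Savin, The obstacle problem for Monge Ampere equation, Calc. Var. Partial Differential Equations 22 (2005), 303--320.

\end{thebibliography}

\end{document}
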